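\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Nb}{\mathscr{N}}
\newcommand{\ph}[1]{\mathsf{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Fine structure of planar Allen-Cahn minimizers without connectivity or nondegeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizers of the vector Allen-Cahn energy in a planar domain, with a Dirichlet datum that changes phase on arcs of length $\eta$. For $\eta=\e^{1/3}$, Fusco located the diffuse interface within $C\e^{1/6}$ of an optimal network, assuming that the phases are connected and that the optimal networks are nondegenerate.

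We remove both assumptions. The diffuse interface lies within $C\sqrt\eta$ of a minimal network for all $\eta\geq\e|\ln\e|$, and for all $\eta\geq\e$ in strictly convex domains. The exponent $\frac12$ is optimal. If the minimal networks are transversal to the boundary and their junctions are rigid, the distance is at most $C\eta$. We also show that the phases need not be connected.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded smooth domain with connected boundary. We consider minimizers $u^\e\in H^1(\Omega;\R^m)$ of
\begin{equation}\label{min}
J^\e_\Omega(v)=\int_\Omega e_\e(v)\,dx,\qquad e_\e(v)=\frac\e2|\nabla v|^2+\frac1\e W(v),\qquad v|_{\partial\Omega}=v_0^\e .
\end{equation}
Let $d_W$ be the distance on $\R^m$ with line element $\sqrt{2W(z)}\,|dz|$. Our hypotheses, numbered as in \cite{F}, are the following.
\begin{description}
\item[$h_1$] $W\in C^2(\R^m)$ is nonnegative and has a finite zero set $A$. Its Hessian is positive definite on $A$, and $W_z(z)\cdot z>0$ for large $|z|$.
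\item[$h_2^\eta$] There are a finite nonempty set $Q\subset\partial\Omega$, a locally constant map $v_0:\partial\Omega\setminus Q\to A$ that jumps at each point of $Q$, and a constant $M$ such that
\[|v_0^\e-v_0|+\e|\nabla v_0^\e|\leq Me^{-(d(x,Q)-\eta)^+/(M\e)}\quad\text{on }\partial\Omega .\]
Here $\eta\in[\e,1]$ is a second parameter.
\item[$h_4$] The surface tensions $\sigma_{ab}=d_W(a,b)$ satisfy $\sigma_{ab}<\sigma_{ac}+\sigma_{cb}$ for distinct $a,b,c\in A$.
\end{description}
Thus, within distance $\eta$ of $Q$, the datum is only subject to a bound on $|v_0^\e|+\e|\nabla v_0^\e|$. The phases and the diffuse interface of $u^\e$ are
\[\Omega_a^{\e,\delta}=\{x\in\bar\Omega:|u^\e(x)-a|\leq\delta\},\qquad \I=\{x\in\bar\Omega:d(u^\e(x),A)\geq\delta_0\},\]
where $\delta_0>0$ is small and depends only on $W$.

A \emph{partition} is a map $w\in BV(\Omega;A)$. We extend it to a neighborhood of $\bar\Omega$ by $v_0\circ\pi$, where $\pi$ is the projection on $\partial\Omega$, and set
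\[\F(w)=\int_{J_w\cap\bar\Omega}\sigma_{w^+w^-}\,d\mathcal H^1,\qquad \F_0=\min\F ,\]
with $J_w$ the jump set. The \emph{network} $\G(w)\subset\bar\Omega$ is the support of the measure in this integral. We call $w$ and $\G(w)$ \emph{minimal} if $\F(w)=\F_0$. A minimal network is a finite graph whose edges are shortest paths in $\bar\Omega$ (Lemma \ref{reg}). It is \emph{transversal} if it meets $\partial\Omega$ only in $Q$ and is not tangent to $\partial\Omega$ there. This is always so when $\Omega$ is strictly convex.

To describe the fine structure of $u^\e$ is to find a minimal partition $w$ and a small $\rho$ such that
\begin{equation}\label{Stru}
|u^\e(x)-w(x)|\leq Ke^{-\frac k\e(d(x,\G(w))-\rho)^+},\qquad x\in\bar\Omega\setminus\G(w).
\end{equation}
Fusco \cite[Theorem 5.1]{F} obtained an estimate of this form with $\rho=C\e^{1/6}$, for transition arcs of length at most $C\e^{1/3}$. (The decay in $h_2^\eta$ is not among his hypotheses, but \eqref{Stru} itself forces a condition of this kind on $\partial\Omega$.) His networks are optimal among those that give each phase a connected region. He assumes that they are nondegenerate, and also that the unknown minimizer satisfies
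\begin{description}
\item[$h_3$] Each phase $\Omega_a^{\e,\delta}$ is connected.
\end{description}
The validity of $h_3$ is left open in \cite{F}. Our main result needs neither assumption.

\begin{theorem}\label{main}
Assume $h_1$, $h_2^\eta$ and $h_4$. If no minimal network is transversal, assume also $\eta\geq\e|\ln\e|$. There are $C,K,k>0$, depending only on $W,\Omega,v_0,M$, such that every minimizer of \eqref{min} satisfies \eqref{Stru}, for some minimal partition $w$, with
\[\rho=C\sqrt\eta .\]
\end{theorem}

For $\eta=\e^{1/3}$ we recover the width $\e^{1/6}$ unconditionally, and for $\eta=\e$ we get $\e^{1/2}$. Junctions of any order are allowed. So are continuous families of minimal networks, like those found in \cite[Section 5.1]{F}, to which the theorem there does not apply.

The width can often be reduced further. The tangent cone $\Co$ at a vertex of a minimal network is a partition of the plane or of a half-plane. We call the vertex \emph{rigid} if every locally minimal partition with tangent cone $\Co$ at infinity (and, in a half-plane, with the datum of $\Co$) is a translate of $\Co$.

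\begin{theorem}\label{linear}
Assume $h_1$, $h_2^\eta$ and $h_4$. If all minimal networks are transversal and have rigid vertices, then Theorem \ref{main} holds with $\rho=C\eta$.
\end{theorem}

This is the best possible order, since the datum may change phase at distance $\eta$ from $Q$. Corollary \ref{cor} gives simple sufficient conditions for rigidity. Without rigidity, the exponent in Theorem \ref{main} cannot be increased.

\begin{theorem}\label{sharp}
Let $\alpha>\frac12$, $\beta\in(0,1)$ and $\eta=\e^\beta$. There are a smooth potential and data on a disc that satisfy $h_1$, $h_2^\eta$, $h_4$ and have the following property. The minimal partition $w$ is unique, and for any fixed $K,k$ and all small $\e$, no minimizer satisfies \eqref{Stru} with $\rho=\eta^\alpha$.
\end{theorem}

The example does not cover the endpoint $\beta=1$, where we do not know the best exponent for non-rigid vertices. Finally we decide $h_3$.

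\begin{theorem}\label{disconn}
There are a smooth potential with five zeros and data on a disc that satisfy $h_1$, $h_2^\e$, $h_4$, with each phase occupying at most one boundary arc, and have the following property. For small $\e$ and all $\delta\in[\e,\delta_0]$, every minimizer has a disconnected phase $\Omega_a^{\e,\delta}$.
\end{theorem}

Convergence to a minimal partition, with no rate, goes back to Baldo \cite{B}; see \cite{Ga} for Dirichlet data. Apart from \cite{F}, the rates that we know for junctions without symmetry concern particular configurations and use the method of tight energy bounds from \cite{AF}. With $\eta\sim\e$, Alikakos and Geng \cite{AG} obtained the width $\e^{1/4}$ for a triod in a disc, and Alikakos, Fusco and Geng \cite{AFG} obtained $\e^{1/12}$ for a cross in a disc. A non-rigid junction is described in \cite[Remark 1.1]{AFG}. For entire triple junction solutions, constructed in \cite{AG,SS}, Geng \cite{G1} showed that the diffuse interface stays at bounded distance from a triod when the connections are unique and nondegenerate; see also \cite{G2,AFWY}. We make no such assumption on the connections.

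Two ideas in the proof come from \cite{F}: to attach a network to the unknown minimizer, and to bound the energy along the normal fibers of this network. Our network is built differently, by successive blow-ups, and its fibers are disjoint by construction. Nondegeneracy is replaced by a stability inequality that always holds. It rests on Hoffman's error bound \cite{H} and a penalization in the manner of Ekeland \cite{E}; compare the \L ojasiewicz inequality for regular networks in \cite{PP}. We also use the balance of forces and moments given by the stress tensor, as in \cite{Gui,G2,AFWY}. The example in Theorem \ref{sharp} combines the paired calibrations of \cite{LM} with a linkage modeled on the higher-order infinitesimal mechanisms of \cite{TL}.

Section \ref{basic} collects basic facts. In Section \ref{net} we construct the network and in Section \ref{stab} we prove the stability inequality. Sections \ref{pmain}--\ref{pdis} contain the proofs of the four theorems. The upper bound for the energy is in the Appendix.

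\section{Blow-up limits and minimal partitions.}\label{basic}
By truncation and comparison, minimizers $u$ are uniformly bounded and satisfy $J^\e_{\Omega\cap B_r}(u)\leq Cr$ for $r\geq\e$. We fix $\delta_0$ so small that the following hold.
\begin{itemize}
\item If $|u-a|\leq\delta\leq\delta_0$ on the boundary of a Lipschitz subdomain, with $a\in A$, then the same bound holds inside \cite[Theorem 4.1]{AFS}.
\item $\e^2\Delta\, d(u,A)^2\geq c\,d(u,A)^2$ in $\Omega\setminus\I$.
\item A path between two zeros $a,b$ that comes within $\delta_0$ of a third zero has $d_W$-length at least $\sigma_{ab}+c_W$, with $c_W>0$.
\end{itemize}
The second property, $h_2^\eta$, a barrier in $B_{r/2}(x)\cap\Omega$ and the interior gradient estimate give the usual decay.

\begin{lemma}\label{decay}
If $x\in\bar\Omega$, $r\geq4\eta$ and $B_r(x)\cap(\I\cup Q)=\emptyset$, then $d(u(x),A)\leq Ce^{-kr/\e}$. If moreover $B_r(x)\subset\Omega$, then $e_\e(u)(x)\leq C\e^{-1}e^{-kr/\e}$.
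\end{lemma}

With its length metric $d_\Omega$, the set $\bar\Omega$ is a CAT(0) space \cite{Bi}. Hence geodesics are unique, local geodesics are shortest paths, and $d_\Omega$ is convex along pairs of geodesics. Geodesics are uniformly $C^{1,1}$ and straight in $\Omega$; where their curvature vector is nonzero, it is an outer normal to $\partial\Omega$ \cite{ABB}. In particular they depend continuously in $C^1$ on their ends. Near a geodesic $\gamma$ with unit tangent $\tau$, normal $n$ and $\dot\tau=\kappa n$ we use coordinates $x=\gamma(s)+tn(s)$. Then
\begin{equation}\label{jac}
|dx|^2=(1-\kappa t)^2ds^2+dt^2,\qquad \kappa t\leq0\ \text{ for }x\in\bar\Omega .
\end{equation}

From now on $u_j$ is a sequence of minimizers with $\e_j\leq\eta_j\to0$ and diffuse interfaces $\I_j$. We pass to subsequences freely, and $a_j\ll b_j$ means $a_j/b_j\to0$. A \emph{frame} is a sequence $(x_j,r_j)$ with $x_j\in\bar\Omega$ and $\eta_j\ll r_j\ll1$, or the trivial sequence $(0,1)$. The domains $(\Omega-x_j)/r_j$ converge to a domain $D$, which is $\Omega$, the plane or a half-plane. In a half-plane the limit datum has at most one jump. We define partitions of $D$ and their networks as before. A partition is \emph{locally minimal} if it minimizes $\F$ under changes in bounded subsets of $D$.

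\begin{lemma}\label{comp}
In every frame a subsequence of $u_j(x_j+r_j\cdot)$ converges in $L^1_{loc}$ to a locally minimal partition $w$ of $D$. The rescaled energy measures converge to $\sigma_{w^+w^-}\mathcal H^1|_{\G(w)}$. The convergence is locally uniform, up to the boundary, outside $\G(w)$.
\end{lemma}
\begin{proof}
The first two statements are the standard consequences of $\Gamma$-convergence \cite{B,Ga}, and we recall the steps. The rescaled maps minimize $J^{\e_j/r_j}$ and have locally bounded energy. Their domains are locally mapped to $D$ by diffeomorphisms tending to the identity in $C^1$. Extend the maps across the boundary by interpolating to the limit datum on the scale $\e_j/r_j$. Within distance $h$ of $D$ this locally adds energy at most $Ch+o(1)$, so Baldo's theorem gives compactness and the lower bound on $\bar D$. For the upper bound, push a competitor slightly into $D$, so that it equals the datum near $\partial D$, and take a recovery sequence. De Giorgi's slicing argument joins it to the minimizer across an annulus, and to the boundary values along $\partial D$, at arbitrarily small cost.

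A jump point of the datum belongs to $\G(w)$, since $w$ has a jump in $\bar D$ on almost every small circle about it. Near a point outside $\G(w)$ the energy tends to zero and the maps tend to some $a\in A$. Hence they tend to $a$ uniformly on suitable circles and on the boundary of the domain, and the maximum principle applies.
\end{proof}

Consequently the rescaled sets $\I_j$ converge to $\G(w)$ locally in the Hausdorff sense. The interior part of the next lemma is classical, see \cite{Mo}. We include a proof that covers the boundary. The \emph{density} of a conical partition is the sum of the surface tensions of its rays.

\begin{lemma}\label{reg}
Let $w$ be a locally minimal partition of $D$.
\begin{enumerate}
\item[(i)] $\G(w)$ is a finite graph with geodesic edges. Its vertices are the jump points of the datum and the points of $D$ where at least three edges meet. At the latter the outgoing unit tangents satisfy $\sum\sigma_e\tau_e=0$. Edges at a vertex form angles of at least $\theta_0=\theta_0(W)>0$.
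\item[(ii)] If $D$ is unbounded, $w$ has a unique tangent cone $\Co$ at infinity. Outside a large disc, $\G(w)$ consists of one half-line parallel to each ray of $\Co$. If $D=\R^2$ and $\Co$ is a line, then $\G(w)$ is a line.
\item[(iii)] Let $x$ be any point if $D=\R^2$, and the jump point if $D$ is a half-plane. The tangent cone at $x$ has smaller density than $\Co$, unless $w$ is a cone with vertex $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The energy $\mu(r)$ in $B_r(x)$ is at most $Cr$. Locally minimal partitions are compact, with convergence of the energy, as in Lemma \ref{comp}. Comparison with the cone over the trace on $\partial B_r(x)$ gives $\mu\leq r\mu'$ whenever that cone is admissible. So $\mu/r$ is nondecreasing, and it is constant only if $w$ is a cone. At $x\in\partial\Omega$ we flatten the boundary and find that $e^{Cr}\mu/r$ is nondecreasing. Thus all blow-ups and blow-downs are minimal cones with finitely many rays, and (iii) follows.

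In a minimal cone, two consecutive rays with a small angle between them could be merged over a unit length. By $h_4$ this lowers the energy, whence the bound $\theta_0$. Moving the vertex gives $\sum\sigma_e\tau_e=0$ in the plane. At a boundary point without jump we may move the vertex inward, and this shows that all rays are tangent to the boundary. The network of such a cone is empty or is the boundary line.

2. Let locally minimal partitions $w_i$ converge, in a disc without jump points, to a single $a|b$ interface along a diameter. By slicing and convergence of the energy there is a concentric circle, of at least half the radius, on which $w_i$ takes the values $a$ and $b$ and has jumps of total cost $2\sigma_{ab}+o(1)$. By $h_4$ there are exactly two jumps, at points $x$ and $y$.

Set $\phi=\min(\sigma_{aw_i},\sigma_{ab})$. The energy measure dominates $|D\phi|$, and for $0<t<\sigma_{ab}$ the boundary of $\{\phi>t\}$ contains a curve from $x$ to $y$ in the closed domain. By the coarea formula, the energy inside the circle is at least $\sigma_{ab}$ times the length of the geodesic from $x$ to $y$. This geodesic defines a competitor. So equality holds, and inside the circle $\G(w_i)$ is the geodesic. Similarly, if the limit is constant, then $w_i$ is constant on some circle and therefore inside it.

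3. Apply Step 2 to the annuli $B_r(x)\setminus B_{r/2}(x)$ for all small $r$, and for all large $r$ if $D$ is unbounded. In each of them $w$ is close to a cone, so the network consists of finitely many disjoint, almost radial geodesic arcs. If $x$ is not a jump point and a tangent cone is a line, Step 2 applies to the whole disc. This proves (i) and (ii).
\end{proof}

The stress tensor $T=e_\e(u)I-\e\nabla u^{\top}\nabla u$ is symmetric and divergence free in $\Omega$. In any frame, near a point of $D$ interior to an edge with tangent $\tau$ and surface tension $\sigma$, we have
\begin{equation}\label{stress}
T\,dx\rightharpoonup\sigma\,\tau\otimes\tau\,\mathcal H^1|_{\G(w)} .
\end{equation}
Indeed, in a rectangle about the edge, $\int\sqrt{2W(u)}|\partial_nu|$ already accounts for the whole limit energy. Hence, in the rescaled variables, $\e|\partial_\tau u|^2$ and $\frac\e2|\partial_nu|^2-\frac1\e W(u)$ tend to zero in $L^1$.

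\section{The existence of a network attached to $u^\e$.}\label{net}
Consider a graph with geodesic edges and vertex set $X$. For an edge $\gamma$ parametrized by arclength set $\hat s=\min(s,|\gamma|-s)$. We call the graph \emph{$c_0$-separated} if
\begin{equation}\label{sep}
d(\gamma(s),X\cup\gamma')\geq c_0\hat s\qquad\text{for all edges }\gamma\neq\gamma'\text{ and all }s .
\end{equation}
The \emph{fiber} at $s$ is $\{\gamma(s)+tn(s):|t|\leq c_1\hat s\}$, and the \emph{tube} of $\gamma$ is the union of its fibers for $0<s<|\gamma|$. If $c_1$ is small in terms of $c_0$ and $\Omega$, all fibers are disjoint. We write $\chi=\chi_0(t/(c_1\hat s))$, where $\chi_0\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ on $[-\frac12,\frac12]$.

\begin{proposition}\label{skel}
Along a subsequence $u_j$ converges to a minimal partition $w^0$, with network $\G^0$, and there are partitions $w_j$ with the following properties.
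\begin{enumerate}
\item[(i)] $\G_j=\G(w_j)$ is a $c_0$-separated graph with geodesic edges of length $\gg\eta_j$ and vertex set $X_j\supset Q$. Both $c_0$ and $\sharp X_j$ are independent of $j$.
\item[(ii)] For each $\theta>0$ there is $R$ such that, for large $j$, $|u_j-w_j|<\delta_0$ at all $x\in\bar\Omega$ with $d(x,X_j)\geq R\eta_j$ and $d(x,\G_j)\geq\theta d(x,X_j)$.
\item[(iii)] Each vertex of $\G_j$ converges to a vertex of $\G^0$, nontangentially if the limit is in $Q$. The edges that do not shrink to a point correspond bijectively to those of $\G^0$ and separate the same phases. If all vertices of $\G^0$ are rigid, no edge shrinks.
\end{enumerate}
\end{proposition}
\begin{proof}
1. \emph{The next scale at a vertex.} Let $(x_j,r_j)$ be a frame with limit $w$; we start with the trivial frame. Let $v$ be a vertex of $\G(w)$ with tangent cone $\Co$, and set $z_j=x_j+r_jv$. When $v$ is a jump point, $z_j$ will always be a fixed point of $Q$.

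Let $\Nb$ be the union of the closed sectors of half-opening $\theta_1$ about the rays of $\Co$. Here $\theta_1<\theta_0/4$, and at a jump point $2\theta_1$ is also less than every nonzero angle between a ray and the boundary. Fix $c>0$ so small that $B_{2c}(v)$ meets only the edges and boundary arcs that issue from $v$, and that these turn by less than $\theta_1/2$ there. Let $s_j$ be the least $s\geq\eta_j$ such that
\begin{equation}\label{zoom}
\I_j\cap B_{cr_j}(z_j)\subset\bar B_s(y_j)\cup(y_j+\Nb)
\end{equation}
for some center $y_j$. We require $y_j=z_j$ at a jump point, and $|y_j-z_j|\leq c\theta_1r_j/10$ otherwise.

Lemma \ref{comp}, with the center $z_j$, gives $s_j\ll r_j$. Also $|y_j-z_j|\ll r_j$. To see this, let $y\neq0$ be a limit of $(y_j-z_j)/r_j$. Inside $B_c$ the rays of $\Co$ lie in $y+\Nb$. Two of them avoid $y$, and their union joins two different sectors of $y+\Nb$. This is impossible, because these sectors meet only at $y$.

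2. \emph{In every ``neck'' frame $(y_j,t_j)$, $s_j\ll t_j\ll r_j$, the limit is $\Co$.} By \eqref{zoom} such a limit agrees with $\Co$ outside $\Nb$. By the angle bound, its tangent cones at $0$ and at infinity have exactly one ray in each sector of $\Nb$. They therefore have the same density, and the limit is a cone. Since $\Co$ is obtained when $t_j/r_j\to0$ slowly, it suffices to show that the cones at two neck scales $t_j,t_j'$ have the same ray in each sector.

This is clear if both rays lie on the boundary. Otherwise we may suppose that the ray at scale $t_j$, with direction $\tau$ and tension $\sigma$, is interior. Take narrow closed sectors $S^\pm$ on its two sides, disjoint from it, and so close to it that they avoid the boundary and the other sectors of $\Nb$. Moving from $t_j$ toward $t_j'$, let $t_j''$ be the first radius at which $y_j+(S^+\cup S^-)$ meets $\I_j$. If there is none, set $t_j''=t_j'$. We claim that the corresponding direction $\tau''$ at scale $t_j''$ equals $\tau$.

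If $t_j$ and $t_j''$ are comparable, the two cones coincide. Otherwise call these radii $t^-\ll t^+$ and test $\operatorname{div}T=0$ with the product of an angular and a radial cutoff about $y_j$. The angular cutoff $\omega$ equals $1$ between $S^-$ and $S^+$ and falls to $0$ in their middle thirds. The radial cutoff rises on $[2t^-,3t^-]$ and falls on $[t^+/3,t^+/2]$. By Lemma \ref{decay} the term containing $\nabla\omega$ is $O(e^{-kt^-/\e_j})$. By \eqref{stress} the remaining terms give $\sigma\tau=\sigma\omega(\tau'')\tau''$, which proves the claim.

So the rays of the cone at scale $t_j''$ avoid $S^\pm$. By Lemma \ref{comp}, $t_j''=t_j'$ for large $j$, as required.

3. \emph{The next frame.} If $s_j=O(\eta_j)$ we stop and call $y_j$ a \emph{leaf}. Otherwise we may assume that $(y_j,s_j)$ is a frame, with a limit $w'$. By Step 2 and a diagonal argument, the cone of $w'$ at infinity is $\Co$.

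The partition $w'$ is not a translate $\Co+z$ (where $z=0$ at a jump point). If it were, Lemma \ref{comp} at the scale $s_j$, in the neck and at the scale $r_j$ would give \eqref{zoom} with center $y_j+s_jz$ and radius $s_j/2$. In particular a rigid vertex produces a leaf.

Moreover no edge of $w'$ is a full line $L$. In the plane, $\Co$ has at least three rays, so there would be unbounded edges on one side of $L$. By Lemma \ref{reg}(ii) they all point strictly away from $L$. This contradicts the sum of the balance conditions over the vertices on that side. In a half-plane, the part of the network between $L$ and the boundary would be bounded and would contain an edge from $0$. Its vertex farthest from $0$ could not be balanced.

4. \emph{Iteration.} Repeat Steps 1--3 at each vertex of $w'$. In the plane, all these vertices have smaller density than $\Co$, by Lemma \ref{reg}(iii). In a half-plane the jump point has smaller density, and the other vertices lead only to frames with $D=\R^2$. Densities are bounded sums of surface tensions, so they take finitely many values. The process therefore ends with a finite tree of frames. Let $X_j$ be the set of leaves. It contains $Q$.

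5. \emph{The network.} Each ray at a vertex leads to a leaf, as follows. If the vertex does not itself produce a leaf, the ray corresponds to a half-line of $w'$. This half-line defines a ray with the same direction and phases at a vertex of $w'$, and we continue from there. For every bounded edge $e$ of every limit network in the tree, let $\gamma_{e,j}$ be the geodesic between the two leaves to which its ends lead. Let $\G_j$ be the union of these geodesics.

In the frame of $e$, $\gamma_{e,j}\to e$ in $C^1$. At all smaller scales about one of its ends, $\gamma_{e,j}$ is therefore asymptotic to a half-line with the direction of $e$ at that end. By Step 2 and induction down the tree we conclude the following. In each frame of the tree and in each neck frame, exactly one edge of $\G_j$ converges, locally in $C^1$, to each edge of the limit of $u_j$. The other edges shrink to vertices or escape to infinity. At scales $O(\eta_j)$ about a leaf, $\G_j$ converges to the cone that produced the leaf.

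Let $\xi_j\in\bar\Omega$ be any sequence. Descending the tree, we find a subsequence that either stays within $O(\eta_j)$ of a leaf, or converges to a point other than a vertex in a frame of the tree or in a neck frame. In the second case the scale of that frame is comparable to $d(\xi_j,X_j)$, and also to $\hat s$ if $\xi_j=\gamma_{e,j}(s)$. Applying this to a sequence that violates \eqref{sep} with $c_0\to0$ proves (i). In the same way, Lemma \ref{comp} shows that the set described in (ii) does not meet $\I_j$.

On that set, for a fixed small $\theta$, let $w_j$ be the zero of $W$ nearest to $u_j$, with $w_j=v_0\circ\pi$ outside $\bar\Omega$. Extend $w_j$ along the fibers up to $\G_j$, and as a constant in each sector at a leaf. This gives a partition with network $\G_j$ that satisfies (ii). A leaf tending to $q\in Q$ is either $q$ itself or descends from an interior vertex in a half-plane frame centered at $q$. So it converges nontangentially. The rest of (iii) is clear from the construction.
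\end{proof}

\section{Stability of minimal networks.}\label{stab}
Fix a minimal network $\G^0$. To each vertex $v$ attach a closed convex polygon $\Sigma_v$ of diameter $r_0$. If $v\in\Omega$, it is a square centered at $v$. If $v\in Q$, it is a triangle with a corner at $v$, with $\Sigma_v\setminus\{v\}\subset\Omega$ and with sides not tangent to $\partial\Omega$ at $v$. We fix the shapes first and then take $r_0$ small.

Given $n_0$, let $\mathcal G$ be the class of partitions whose network is an embedded graph with geodesic edges such that:
\begin{itemize}
\item there are at most $n_0$ vertices, which include $Q$ and lie in $\cup_v\Sigma_v$;
\item the \emph{long} edges, those with ends in different polygons, correspond bijectively to the edges of $\G^0$, joining the same polygons and separating the same phases.
\end{itemize}
The other edges are segments, and we call them \emph{short}. For suitable polygons and $n_0$, the partitions $w_j$ of Proposition \ref{skel} belong to $\mathcal G$ for large $j$. We use the norm
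\[\|f\|_*=\sup_{x,r}\frac1r\int_{B_r(x)\cap\Omega}|f| .\]

\begin{proposition}\label{stability}
There is $C$ such that for each $w\in\mathcal G$ some minimal partition $\tilde w$ satisfies $\|w-\tilde w\|_*\leq C\sqrt{\F(w)-\F_0}$.
\end{proposition}

We begin with one long edge. Let $\gamma$ be an edge of $\G^0$ from $v$ to $v'$, with tangents $\tau,\tau'$ and normals $n,n'$ at its ends. For $v+\xi\in\Sigma_v$ and $v'+\xi'\in\Sigma_{v'}$ set
\[E_\gamma(\xi,\xi')=d_\Omega(v+\xi,v'+\xi')-|\gamma|+\tau\cdot\xi-\tau'\cdot\xi' .\]
By the first variation formula, $E_\gamma=o(|\xi|+|\xi'|)$.

\begin{lemma}\label{long}
There is a convex polyhedral cone $Z_\gamma\subset\R^4$ such that $E_\gamma=0$ on $Z_\gamma$ and $E_\gamma\geq c\,d(\cdot,Z_\gamma)^2$, wherever $E_\gamma$ is defined.
\end{lemma}
\begin{proof}
Set $h=n\cdot\xi$ and $h'=n'\cdot\xi'$. If $\gamma$ is tangent to $\partial\Omega$ at $v$, the shape of $\Sigma_v$ gives $|h|\geq c|\xi|$. Otherwise $\gamma$ is straight near $v$. Hence, if $h=h'=0$, the ends only slide along straight pieces, and $E_\gamma=0$.

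Prolong $\gamma$ by tangent segments and use the coordinates \eqref{jac}. Let the geodesic $\tilde\gamma$ from $v+\xi$ to $v'+\xi'$ run from $(s_0,t_0)$ to $(s_1,t_1)$. Then
\begin{equation}\label{len}
|\tilde\gamma|\geq s_1-s_0+\min_{\tilde\gamma}|t|\int_{s_0}^{s_1}|\kappa|\,ds+c\,(\osc_{\tilde\gamma}t)^2 .
\end{equation}
If $\gamma$ is straight near $v$, then $(s_0,t_0)=(\tau\cdot\xi,h)$. If not, $t_0=h+O(h^2)$ and
\[\tau\cdot\xi=s_0+O(|s_0|^3)-t_0\sin\int_0^{s_0}\kappa\,ds\geq s_0-C|h|^3,\]
because $t_0\kappa\leq0$ near $v$. The same applies at $v'$.

If $\gamma$ is not a segment, then $\int_{s_0}^{s_1}|\kappa|\geq c$ for small $r_0$, and \eqref{len} gives $E_\gamma\geq c(h^2+h'^2)$. We take $Z_\gamma=\{h=h'=0\}$.

If $\gamma$ is a segment, then $E_\gamma\geq c(\osc t)^2$. Define $Z_\gamma$ by $h=h'$ together with two possible constraints: $h\leq0$ if $n$ is the outer normal to $\partial\Omega$ at some interior point of $\gamma$, and $h\geq0$ if $-n$ is. The curve $\tilde\gamma$ crosses the normal line at such a point with $t\leq0$, respectively $t\geq0$. Hence $d((\xi,\xi'),Z_\gamma)\leq C\osc t$. On $Z_\gamma$, a nonzero displacement $hn$ points into $\Omega$ at every point where $\gamma$ is tangent to $\partial\Omega$; at the ends this follows from the shape of the polygons. So for small $r_0$ the segment from $v+\xi$ to $v'+\xi'$ lies in $\bar\Omega$, and $E_\gamma=0$.
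\end{proof}

The \emph{type} of $w\in\mathcal G$ consists of its abstract graph, the phases along its edges, and the polygon that contains each vertex. There are finitely many types. For a given type, let $x$ list the positions of the vertices outside $Q$. It ranges in a product $\Pi$ of polygons. Let $F(x)$ be the sum over the edges of $\sigma_e$ times the $d_\Omega$-distance between their ends. The function $F$ is defined and convex on all of $\Pi$, whether or not the graph is embedded.

\begin{lemma}\label{descent}
There is $c>0$ such that, whenever $F(x)>\F_0$, some $\tilde x\in\Pi\setminus\{x\}$ satisfies
\[F(x)-F(\tilde x)\geq c\,|x-\tilde x|\sqrt{F(x)-\F_0}.\]
\end{lemma}
\begin{proof}
Let $x^0$ be the configuration in which each vertex in $\Sigma_v$ sits at $v$, so that $F(x^0)=\F_0$. If $\min F<\F_0$, any minimum point serves as $\tilde x$. Assume then that $x^0$ minimizes $F$. With $\xi=x-x^0$ we have
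\[F(x)-\F_0=\Lambda_0(\xi)+\sum_{e\text{ short}}\sigma_e|z_e|+\sum_\gamma\sigma_\gamma E_\gamma ,\]
where $\Lambda_0$ and the edge vectors $z_e$ are linear in $\xi$. The sum of the first two terms is positively homogeneous, and $E_\gamma=o(|\xi|)$. Hence that sum is nonnegative on $\Pi-x^0$. By the minimax theorem there are vectors $y_e$ with $|y_e|\leq1$ such that $\Lambda=\Lambda_0+\sum\sigma_ey_e\cdot z_e\geq0$ on $\Pi-x^0$. Thus
\[F(x)-\F_0=\Lambda(\xi)+\sum_{e\text{ short}}\sigma_e(|z_e|-y_e\cdot z_e)+\sum_\gamma\sigma_\gamma E_\gamma .\]
Each term vanishes on a convex polyhedron and dominates, on $\Pi$, a multiple of the squared distance from it. For a short edge this polyhedron is $\{z_e=0\}$ if $|y_e|<1$, and $\{z_e\in[0,\infty)y_e\}$ if $|y_e|=1$. For a long edge it is given by Lemma \ref{long}.

Hoffman's theorem \cite{H} says that the distance from a nonempty intersection of finitely many convex polyhedra is at most a constant times the sum of the distances from them. Applied to these polyhedra and $\Pi$, it gives $\tilde x\in\Pi$ with $F(\tilde x)=\F_0$ and $|x-\tilde x|^2\leq C(F(x)-\F_0)$.
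\end{proof}

The configuration $\tilde x$ may have crossing edges, so it need not define a partition. We avoid this difficulty by moving only slightly toward it.

\begin{proof}[Proof of Proposition \ref{stability}]
1. The class $\mathcal G$ is compact in $L^1$. Take a sequence of one type whose vertices converge. The limit geodesics do not cross transversally. Two long ones can meet only near a common polygon $\Sigma_v$, where their outgoing directions differ by at least $\theta_0/2$. If they meet with opposite directions, their initial parts form a geodesic between two points of $\Sigma_v$, so they meet in $\Sigma_v$. Thus all intersections lie in the polygons, where geodesics are straight. Cut the edges at the limit vertices, merge coincident segments, and discard those with the same phase on both sides. The result is a graph of the required kind.

2. If the vertices of $w'\in\mathcal G$ are moved within $\Pi$ by a sufficiently small amount $h$, the graph stays embedded. Indeed, edges leave a common vertex in distinct directions and depend continuously in $C^1$ on their ends. The new graph bounds a partition of the same type. It differs from $w'$ only within distance $h$ of $\G(w')$, hence by at most $Ch$ in $\|\cdot\|_*$, with $C$ independent of $w'$.

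3. By Step 1 and lower semicontinuity, $\sqrt{\F(w')-\F_0}+c'\|w'-w\|_*$ has a minimizer $\tilde w$ in $\mathcal G$. Suppose that $\F(\tilde w)>\F_0$, and let $x$ list its vertices. Move them to $x+\lambda(\tilde x-x)$, with $\tilde x$ from Lemma \ref{descent} and $\lambda>0$ small. By convexity the square root decreases by at least $\frac12c\lambda|x-\tilde x|$. By Step 2 the penalty increases by at most $c'C\lambda|x-\tilde x|$. For small $c'$ this is a contradiction. So $\tilde w$ is minimal, and comparison with $w'=w$ gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{pmain}
It suffices to find $C\geq1$ such that every minimizer $u$ satisfies, for some minimal $w$,
\begin{equation}\label{goal}
|u-w|<\delta_0\quad\text{where}\quad d(x,\G(w))\geq C\sqrt\eta .
\end{equation}
Indeed Lemma \ref{decay}, with $r=\frac12d(x,\G(w))$, then gives \eqref{Stru} with $\rho=4C\sqrt\eta$. Suppose that $u_j$ violates \eqref{goal} with $C=j$. Then $\eta_j\to0$. We show that \eqref{goal} holds with a fixed $C$ along a subsequence. Constants may now depend on the sequence, and we omit $j$ from $u,\e,\eta$.

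1. Let $w_j$ be given by Proposition \ref{skel}, and extend $u$ outside $\Omega$ by $v_0^\e\circ\pi$. Call the set where $|t|<\frac12c_1\hat s$ the inner half of a tube. Outside the inner halves we have $d(x,\G_j)\geq c\,d(x,X_j)$. Proposition \ref{skel}(ii) and Lemma \ref{decay} therefore give, outside the inner halves,
\begin{equation}\label{out}
|u-w_j|\leq Ce^{-kd(x,X_j)/\e}\quad\text{if }d(x,X_j)\geq C\eta .
\end{equation}
By $h_2^\eta$ and \eqref{sep}, the same bound holds for $|u-w_j|+\e|\nabla u|$ on the parts of the tubes outside $\Omega$.

Fix a large $R$. Below, all integrals in $s$ are over $\{\hat s\geq R\eta\}$, and those in $t$ are over fibers. For an edge $\gamma$ set
\[g_\gamma(s)=\int\Big(\frac\e2|\partial_tu|^2+\frac1\e W(u)\Big)dt .\]
By \eqref{out}, $g_\gamma(s)\geq\sigma_\gamma-Ce^{-k\hat s/\e}$. The fibers are disjoint, the area element in $\Omega$ is at least $ds\,dt$ by \eqref{jac}, and the parts outside $\Omega$ carry energy $O(\e)$. Hence
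\[J^\e_\Omega(u)\geq\F(w_j)-C\eta+\sum_\gamma\Big(\int|g_\gamma-\sigma_\gamma|\,ds+c\iint\e|\partial_su|^2\,dt\,ds\Big).\]
On the other hand $\F(w_j)\geq\F_0$, and $J^\e_\Omega(u)\leq\F_0+C\eta$ by Lemma \ref{upper}. Therefore
\begin{equation}\label{three}
\F(w_j)-\F_0\leq C\eta,\qquad\int|g_\gamma-\sigma_\gamma|\,ds\leq C\eta,\qquad\iint\e|\partial_su|^2\,dt\,ds\leq C\eta .
\end{equation}

2. In a tube $w_j$ does not depend on $s$. So $\psi(s)=\int\chi\,d_W(u,w_j)\,dt$ satisfies
\[|\psi'(s)|\leq\int\sqrt{2W(u)}\,|\partial_su|\,dt+Ce^{-k\hat s/\e},\qquad\psi(R\eta)\leq C\eta .\]
The Cauchy--Schwarz inequality and \eqref{three} give $\psi\leq C\sqrt\eta$ on every fiber. The fibers that meet a disc of radius $r$ have parameters $s$ in a set of measure at most $Cr$. Together with \eqref{out} this yields $\|d_W(u,w_j)\|_*\leq C\sqrt\eta$. By \eqref{three} and Proposition \ref{stability} there are minimal partitions $\tilde w_j$ with
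\begin{equation}\label{star}
\|d_W(u,\tilde w_j)\|_*\leq C\sqrt\eta .
\end{equation}

3. Suppose that $|u-\tilde w_j|\geq\delta_0$ at points $z_j$ with $d(z_j,\G(\tilde w_j))\gg\sqrt\eta$. Choose $r_j$ with $\sqrt\eta\ll r_j\ll d(z_j,\G(\tilde w_j))$. Along a subsequence, $\tilde w_j$ and $v_0$ equal a fixed $a\in A$ in $B_{r_j}(z_j)$. By \eqref{star} the limit of $u$ in the frame $(z_j,r_j)$ equals $a$ in the unit disc. Lemma \ref{comp} gives $u(z_j)\to a$, a contradiction. This proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{linear}.}\label{plin}
We argue as in Section \ref{pmain}. It suffices to prove \eqref{star} with $\eta$ in place of $\sqrt\eta$. Now $\G_j$ has the same graph as $\G^0$, its edges are segments with lengths bounded below, and for small $c_1$ its tubes lie in $\Omega$.

1. For an edge $\gamma$ with tangent $\tau$ and normal $n$, define the force and the moment
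\[f(s)=\int\chi\,T\tau\,dt,\qquad\mu(s)=\int\chi\,t\;\tau\cdot T\tau\,dt .\]
From $\operatorname{div}T=0$, the symmetry of $T$ and Lemma \ref{decay} we obtain a constant vector $f_\gamma$ such that
\[|f(s)-f_\gamma|+|\mu'(s)-f_\gamma\cdot n|\leq Ce^{-k\hat s/\e},\qquad\hat s\geq R\eta .\]
The energy in a disc of radius $C\eta$ is $O(\eta)$. So the mean of $|\mu|$ over each of the two intervals $\{R\eta\leq\hat s\leq2R\eta\}$ is $O(\eta)$. It follows that
\begin{equation}\label{moment}
|f_\gamma\cdot n|\leq C\eta,\qquad|\mu(s)|\leq C\eta\quad\text{for }\hat s\geq R\eta .
\end{equation}
Up to an exponentially small error, $f\cdot\tau=g_\gamma-\frac\e2\int|\partial_su|^2dt$. Averaging over the middle third of $\gamma$ and using \eqref{three} and \eqref{moment}, we get $|f_\gamma-\sigma_\gamma\tau|\leq C\eta$.

2. Surround an interior vertex by a closed curve of fixed size that crosses each adjacent tube along a fiber. The flux of $T$ through it vanishes, so the outgoing tangents satisfy $|\sum\sigma_\gamma\tau_\gamma|\leq C\eta$. In other words $|\nabla F(x)|\leq C\eta$ at the configuration $x$ of $w_j$. By convexity, $F(x)-F(\tilde x)\leq C\eta|x-\tilde x|$ for all $\tilde x\in\Pi$. Lemma \ref{descent} then gives $\F(w_j)-\F_0\leq C\eta^2$. By Proposition \ref{stability}, $\|w_j-\tilde w_j\|_*\leq C\eta$ for some minimal $\tilde w_j$.

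3. Let $\rho_j$ be the maximum of $d(\cdot,\G_j)$ on $\I_j$, and suppose that $\rho_j\gg\eta$. By Proposition \ref{skel}(ii), a maximum point lies in a tube and has coordinates $(s_j,\pm\rho_j)$ with $\rho_j\ll\hat s_j$. In the frame $(\gamma(s_j),\rho_j)$ the limit network lies in the strip $|t|\leq1$, separates two different phases, and contains $(0,\pm1)$. By Lemma \ref{reg}(ii) it is the line $t=\pm1$.

The region $|t|\geq2\rho_j$ contributes $O(\e)$ to $\mu$, by Lemma \ref{decay}. Hence, by \eqref{stress}, the mean of $\mu$ over $|s-s_j|\leq\rho_j$ is $(\pm\sigma_\gamma+o(1))\rho_j$. This contradicts \eqref{moment}. So $\rho_j\leq C\eta$. By continuity along the fibers, $|u-w_j|<\delta_0$ outside a $C\eta$-neighborhood of $\G_j$. Lemma \ref{decay} gives $\|d_W(u,w_j)\|_*\leq C\eta$, and Step 2 completes the proof. \qed

\subsection{Application of Theorem \ref{linear}.}
\begin{corollary}\label{cor}
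Assume $h_1$, $h_2^\eta$, $h_4$, and let $\Omega$ be strictly convex. Then Theorem \ref{main} holds with $\rho=C\eta$ in each of the following cases.
\begin{enumerate}
\item[(a)] There are finitely many minimal partitions. Their networks have only triple junctions in $\Omega$, and one edge at each point of $Q$.
\item[(b)] All surface tensions are equal, and no minimal network has two edges that meet at a point of $Q$ at an angle of exactly $\frac23\pi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $w'$ be locally minimal, and let its cone at infinity be the tangent cone $\Co$ at a vertex. If $\Co$ is a single ray from a jump point, the triangle inequality shows that $w'$ cannot have smaller density at that point. So $w'=\Co$ by Lemma \ref{reg}(iii).

(a) Let $\Co$ be a triple junction. Summing the moments of the balance conditions over the vertices of $w'$, we see that its three half-lines lie on concurrent lines. After a translation, $w'=\Co$ outside a disc, and the two have the same energy inside. If $w'\neq\Co$, inserting small copies of $w'$ at the vertex produces infinitely many minimal partitions.

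(b) With equal tensions all angles are at least $\frac23\pi$. So all interior vertices are triple junctions of the same density, and they are rigid by Lemma \ref{reg}(iii). A cone at a jump point has at most two rays. If it has two, $\tau_1$ and $\tau_2$, and $w'\neq\Co$, then $w'$ has a single edge at the jump point, with direction $\tau$. Summing the balance conditions gives $\tau=\tau_1+\tau_2$, so the angle is $\frac23\pi$.
\end{proof}

\section{Proof of Theorem \ref{sharp}.}\label{psharp}
We first realize given surface tensions by a potential for which paired calibrations remain valid at $\e>0$. Let $\varphi$ be a smooth radial cutoff on $\R^N$, equal to $0$ for $|z|\leq\frac14$ and to $1$ for $|z|\geq\frac12$.

\begin{lemma}\label{pot}
Let $(\sigma_{ik})$ be a metric on $\{1,\dots,N\}$ with strict triangle inequalities. There is a smooth $W$ on $\R^N$ that satisfies $h_1$, whose zeros are the coordinate vectors and whose surface tensions are $\sigma_{ik}$, with the following property. If $p_i\in\R^2$, $p_1=0$ and $|p_i-p_k|\leq\sigma_{ik}$, then $P(z)=\varphi(z)|z|^{-2}\sum p_iz_i^2$ satisfies $|DP|^2\leq2W$. In particular $\curl P(u)\leq e_\e(u)$ for all $u$.
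\end{lemma}
\begin{proof}
Set
\[W(z)=2\varphi(z)|z|^{-6}\sum_{i<k}\sigma_{ik}^2z_i^2z_k^2+\Lambda(|z|^2-1)^2+W_0(z).\]
Here $W_0\geq0$ is smooth, positive at the negatives of the coordinate vectors, and supported near them. Then $h_1$ holds. For $|z|\geq\frac12$ a computation gives $|DP|^2=4|z|^{-6}\sum_{i<k}|p_i-p_k|^2z_i^2z_k^2\leq2W$. For $|z|\leq\frac12$ the inequality holds if $\Lambda$ is large. The choice $p_k=(\sigma_{ik}-\sigma_{i1},0)$ shows that the $d_W$-distance between the $i$-th and $k$-th zeros is at least $\sigma_{ik}$. The quarter circle between them has exactly this length.
\end{proof}

1. \emph{The surface tensions.} Call $(f_1,f_2,f_3)$ a \emph{fan} if these vectors of $\R^2$ have positive second components and distinct directions, ordered from left to right. Given a fan, let $z_1,z_2,z_3$ be the positive multiples of $f_1,f_2,f_3$ at heights $1,\frac12,1$. Then $f_2=g_1+g_3$, where $g_n$ is a positive multiple of $z_n-z_2$. With $\mathbf e=(1,0)$ and $\lambda>0$ large, choose a new fan such that
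\[f_1'+f_2'=f_1+g_1-\lambda\mathbf e,\qquad f_3'=f_3+g_3+\lambda\mathbf e .\]
It has the same sum as the old one. Iterating, we obtain fans $f^0,\dots,f^L$, with $L$ to be fixed below.

Introduce phases $\ph l$, $\ph r$, $\ph a_i,\ph b_i$ $(0\leq i\leq L)$ and $\ph c_i$ $(0\leq i<L)$. Assign to them the points
\[p(\ph l)=0,\quad p(\ph a_i)=f_1^i,\quad p(\ph b_i)=f_1^i+f_2^i,\quad p(\ph r)=f_1^i+f_2^i+f_3^i,\quad p(\ph c_i)=f_1^i+g_1^i .\]
We call the following pairs \emph{bars}; their difference vectors are $f_1^i,f_2^i,f_3^i,g_1^i,g_3^i,\lambda_i\mathbf e$:
\[\ph l\ph a_i,\quad\ph a_i\ph b_i,\quad\ph b_i\ph r,\quad\ph a_i\ph c_i,\quad\ph c_i\ph b_i,\quad\ph b_{i+1}\ph c_i .\]
For $a\neq b$ and $d=|p(a)-p(b)|$, set $\sigma_{ab}=d$ if $ab$ is a bar, and $\sigma_{ab}=d+\kappa_0e^{-d}$ otherwise. No two bars leave a common phase in opposite directions, and $e^{-d}$ is decreasing. Hence the triangle inequalities are strict for small $\kappa_0>0$. Let $W$ be given by Lemma \ref{pot}, and let $P$ correspond to $p$.

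2. \emph{The minimal partition.} Let $\Omega$ be a disc in the upper half-plane, tangent to the horizontal axis at $0$. The chords from $0$ in the directions of $f^L$ define a partition $w$ with phases $\ph l,\ph a_L,\ph b_L,\ph r$ from left to right. Let $v_0$ be its trace.

For any partition $w'$, the measure $\curl p(w')$ has density $(p_{\rm right}-p_{\rm left})\cdot\tau\leq\sigma$ on an edge with tangent $\tau$. Equality holds for $w$, so $w$ is minimal by Stokes' theorem. Equality then holds for every minimal $w'$. This means that $p(w')$, rotated by $-\frac\pi2$, is the gradient of a function $\Psi'$ with $D^2\Psi'=\sigma\,n\otimes n\,\mathcal H^1|_{\G(w')}$. In particular $\Psi'$ is convex.

After adding a constant, $\Psi'$ agrees near $\partial\Omega\setminus Q$ with the function $\Psi$ associated with $w$. Since $\Psi$ is the maximum of four affine functions that support $\Psi'$, we have $\Psi'\geq\Psi$. Since $\Psi$ is affine on every chord from $0$, we have $\Psi'\leq\Psi$. Hence $w'=w$.

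3. \emph{The datum.} Define $\vartheta$, $E$ and scales $\eta=\ell_0\ll\dots\ll\ell_{L+1}=1$ by
\[\eta=\vartheta^{2^{L+1}-1},\qquad E=\eta\vartheta=\vartheta^{2^{L+1}},\qquad\ell_i=\vartheta^{2^{L+1}-2^i}.\]
Then $\ell_i^2/\ell_{i+1}=E$. We may assume $\alpha<1$, and we fix $L$ so large that
\begin{equation}\label{L}
\e\ll E,\qquad\eta^\alpha\ll\sqrt E=\eta^{2^L/(2^{L+1}-1)} .
\end{equation}
Let $q\in\partial\Omega$ be the point to the right of $0$ with $|q|=\eta$. We construct a partition $w_\eta$. For $0\leq i<L$, draw the triangle with vertices $\ell_{i+1}z^i_n$, $n=1,2,3$, and fill it with $\ph c_i$. For $0\leq i\leq L$, draw three further edges:
\begin{itemize}
\item they start at $0,0,q$ if $i=0$, and at $\ell_iz_1^{i-1},\ell_iz_1^{i-1},\ell_iz_3^{i-1}$ if $i>0$;
\item they end at $\ell_{i+1}z^i_1,\ell_{i+1}z^i_2,\ell_{i+1}z^i_3$ if $i<L$, and at the far ends of the three chords if $i=L$.
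\end{itemize}
These edges separate $\ph l,\ph a_i,\ph b_i,\ph r$. The trace of $w_\eta$ is $\ph b_0$ on the short arc from $0$ to $q$, and $v_0$ elsewhere.

Every edge corresponds to a bar. The sides of the triangles are parallel to their bars. The three edges of level $i$ have length comparable to $\ell_{i+1}$, and make angles $O(\ell_i/\ell_{i+1})$ with their bars. So the weighted length of the graph exceeds $\int_{\partial\Omega}p(w_\eta)\cdot dx$ by at most $C\sum\ell_i^2/\ell_{i+1}\leq CE$.

The graph is uniformly separated and uniformly transversal to $\partial\Omega$. Let $U$ be the map that Lemma \ref{test} associates with it, and set $v_0^\e=U|_{\partial\Omega}$. Then $h_2^\eta$ holds, and every minimizer $u$ satisfies
\begin{equation}\label{ub}
J^\e_\Omega(u)\leq\int_{\partial\Omega}P(u)\cdot dx+CE .
\end{equation}

4. \emph{Deforming the calibration.} We claim that for small $\theta>0$ there are points $p_\theta(a)$ with $|p_\theta(a)-p_\theta(b)|\leq\sigma_{ab}$ such that:
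\begin{itemize}
\item $\ph l$ and $\ph r$ do not move, and $(p_\theta-p)(\ph b_0)\cdot q\geq c\eta\theta$;
\item $\ph a_L$ and $\ph b_L$ move by $O(\theta^{2^L})$, and the bars $\ph l\ph a_L,\ph a_L\ph b_L,\ph b_L\ph r$ keep their lengths.
\end{itemize}
With its ends and lengths fixed, the chain $\ph l\ph a_i\ph b_i\ph r$ has a smooth one-parameter motion, with parameter $\theta_i$. Let $\ph c_i$ move rigidly with $\ph a_i\ph b_i$. Omitting $i$, the initial velocities satisfy
\[\dot{\ph a}\cdot z_1=(\dot{\ph b}-\dot{\ph a})\cdot z_2=-\dot{\ph b}\cdot z_3=(\dot{\ph c}-\dot{\ph a})\cdot(z_1-z_2)=(\dot{\ph b}-\dot{\ph c})\cdot(z_3-z_2)=0 .\]
The first three equations show that $\dot{\ph b}\neq0$, and so $\dot{\ph b}\cdot\mathbf e\neq0$. The sum of all five is $\dot{\ph c}\cdot(z_1-z_3)=0$, that is, $\dot{\ph c}\cdot\mathbf e=0$.

Hence the length of the horizontal bar $\ph b_{i+1}\ph c_i$ changes by $k_i\theta_{i+1}+O(\theta_i^2+\theta_{i+1}^2)$, with $k_i\neq0$. It does not increase if $\theta_{i+1}=C_i\theta_i^2$, where $C_i$ is large and has the sign opposite to $k_i$. All other bars keep their lengths, and the remaining pairs have slack. Taking $\theta_0=\pm\theta$ with the right sign proves the claim.

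5. \emph{Conclusion.} Suppose that \eqref{Stru} holds with $\rho=\eta^\alpha$. Let $P_\theta$ correspond to $p_\theta$, and set $H=P_\theta-P$ and $\phi=\theta^{2^L}$. Let $\zeta$ be a cutoff equal to $1$ on $B_r(0)$ and supported in $B_{2r}(0)$, where $r$ is small and fixed. Apply Lemma \ref{pot} pointwise to the convex combination $P+\zeta H$ and use \eqref{ub}:
\begin{equation}\label{key}
CE\geq\int_\Omega\zeta\curl H(u)=\int_{\partial\Omega}\zeta H(u)\cdot dx-\int_\Omega\nabla\zeta\wedge H(u).
\end{equation}
By Step 4 the boundary integral is at least $c\eta\theta-C\e$. If $u$ is replaced by $w$ in the last integral, that integral equals $-\int\zeta\curl H(w)=O(r\phi^2)$, because the three outer bars only rotate by $O(\phi)$.

It remains to bound $\int|H(u)-H(w)|$ over the support of $\nabla\zeta$. Outside the $\rho$-neighborhood of the chords it is $O(\e)$. Inside, $|H(u)|\leq C\phi+CW(u)$, except where $u$ is within $\delta_0$ of a zero other than $\ph l,\ph a_L,\ph b_L,\ph r$. The fibers of the chords with $\hat s\geq C\rho$ carry energy at least $\sigma_\gamma-Ce^{-k\hat s/\e}$, and $c_W$ more if they contain an exceptional point. Since $J^\e_\Omega(u)\leq\F_0+C\eta$, the latter fibers have measure $O(\rho)$ in $s$. So the exceptional set has area $O(\rho^2)$. As $\int W(u)\leq C\e$, we obtain from \eqref{key}
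\[c\eta\theta\leq CE+Cr\phi^2+\frac Cr(\rho\phi+\rho^2+\e),\]
with $c,C$ independent of $r$.

Take $\theta=\Lambda_1\vartheta$ with $c\Lambda_1\geq C+2$. Then $\eta\theta=\Lambda_1E$ and $\phi=\Lambda_1^{2^L}\sqrt E$. Next fix $r$ so that $Cr\phi^2\leq E$. We are left with $E\leq C'(\rho\sqrt E+\rho^2+\e)$, which contradicts \eqref{L} for small $\e$. \qed

\section{Proof of Theorem \ref{disconn}.}\label{pdis}
Take five phases $a,b,c,d,o$. Let the surface tensions be $1$ among the first four, and $\sigma_0\in(\frac12,\frac1{\sqrt3})$ between $o$ and each of them. These are the ratios for which a phase appears inside a triple junction in \cite[Section 5.1]{F}. The triangle inequalities are strict, and Lemma \ref{pot} provides $W$.

On the unit circle, let $v_0$ equal $c$ and $d$ on arcs of length $h$ centered at $(-1,0)$ and $(1,0)$. Let it equal $a$ on the upper and $b$ on the lower remaining arc. Let $v_0^\e$ interpolate monotonically along segments within distance $\e$ of the four jumps.

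We have $\F_0\leq2+Ch$. By Step 2 of the proof of Lemma \ref{reg}, as $h\to0$ minimal partitions converge to the one defined by the horizontal diameter. By the same step, for small $h$ every minimal network meets the strip $|x_1|\leq\frac12$ in a single, almost horizontal $a|b$ segment, of length less than $1+c_W$. Fix such an $h$.

We claim that $o$ occurs on both sides of the strip. Suppose that it does not occur on the left. There all angles are at least $\frac23\pi$, so an interior vertex would be a symmetric triple junction. Inserting an equilateral triangle of phase $o$ and small circumradius $r$ would save $3r(1-\sqrt3\sigma_0)>0$. So there is no interior vertex on the left. The segment then continues to one of the two left jump points, and the edge from the other one must be the short chord between them. These two edges meet at an angle close to $\frac\pi2$, a contradiction.

Now let $u_j$ be any sequence of minimizers with $\e_j\to0$. A subsequence converges to a minimal partition. By Lemmas \ref{comp} and \ref{decay}, $|u_j-o|\leq\e_j$ at points on both sides of the strip for large $j$. By convergence of the energy, some vertical chord in the strip carries one-dimensional energy less than $1+c_W$. Along it $u_j$ goes from $b$ to $a$, so $|u_j-o|>\delta_0$ there. Hence $\Omega_o^{\e_j,\delta}$ is disconnected for $\e_j\leq\delta\leq\delta_0$. \qed

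\section{Appendix}
By $h_1$ and $h_4$, any two zeros $a,b$ are joined by a connection $\bar u_{ab}:\R\to\R^m$ of action $\sigma_{ab}$. It approaches its limits exponentially, and its derivative decays exponentially \cite{AFS,ZS}.

\begin{lemma}\label{test}
Let $w$ be an $A$-valued map whose jump set is a $c_0$-separated graph with a bounded number of uniformly $C^{1,1}$ edges and vertex set $X$. There is a map $U$ with $|U|+\e|\nabla U|\leq C$ and energy at most $\sum\sigma_\gamma|\gamma|+C\e$, which equals $w$ outside the tubes and the $\e$-neighborhood of $X$.
\end{lemma}
\begin{proof}
In the tube of an $a|b$ edge replace $w$ by $w+\chi\,(\bar u_{ab}(t/\e)-w)$. Multiply the result by a cutoff that vanishes within $\e/2$ of $X$ and equals $1$ beyond distance $\e$. The $C\e$-neighborhood of $X$ carries energy $O(\e)$. Elsewhere the energy per unit of $s$ is at most $\sigma_{ab}+C\e+Ce^{-k\hat s/\e}$, where the term $C\e$ comes from the curvature.
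\end{proof}

\begin{lemma}\label{upper}
Under the hypotheses of Theorem \ref{main}, $J^\e_\Omega(u^\e)\leq\F_0+C\eta$.
\end{lemma}
\begin{proof}
A minimal network is separated, by Lemma \ref{reg}. If some minimal network is transversal, its tubes lie in $\Omega$ for small $c_1$, and we take $U$ from Lemma \ref{test}.

Otherwise add to a minimal network short outer normal segments at $Q$, and carry out the same construction near $\bar\Omega$. Let $\Omega_h$ be the $h$-neighborhood of $\Omega$, with $h=C_0\e|\ln\e|$ and $C_0$ large. The energy in $\Omega_h$ is at most $\F_0+Ch$. Let $U$ be the pull-back by a diffeomorphism $\bar\Omega\to\bar\Omega_h$ that moves points along the normals and is $O(h)$-close to the identity in $C^1$.

In both cases $J^\e_\Omega(U)\leq\F_0+C\eta$, and on $\partial\Omega$
\[|U-v_0|+\e|\nabla U|\leq C\e+Ce^{-kd(x,Q)/\e}.\]
The same bound, with $v_0\circ\pi$, holds within distance $\e$ of $\partial\Omega$. Add to $U$ the correction $(1-d(x,\partial\Omega)/\e)^+(v_0^\e-U)(\pi x)$. The result is admissible, and by $h_2^\eta$ its energy in this layer is at most $C\eta$.
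\end{proof}

\end{document}
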